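# Deep Neural Estimation of Statistical Divergences: A Sharp Depth Threshold for Efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neural estimator of a statistical divergence maximizes an empirical variational objective over a class of neural networks. Shallow networks are known to attain the parametric rate. We determine the effect of depth for the Kullback–Leibler, chi-squared and squared Hellinger divergences. The networks have bounded path norm and any width, and every neuron may learn its own 1-Lipschitz activation. The parametric rate holds at every depth, with a constant independent of the architecture. Efficiency, however, has a sharp threshold. In dimension $d\ge3$, for densities bounded below, the bias at depth $L$ is $n^{-1/2-\Theta((2/d)^L)}$ up to constant factors. Consequently, the estimator has the efficient centered Gaussian limit if and only if $(d/2)^L=o(\log n)$. The proofs use a polynomial-method extension of the reflection principle, a layerwise Gaussian comparison, and a network implementation of the Walsh–Hadamard transform.

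## 1. Introduction

Statistical divergences (SDs) are often estimated by writing them as a supremum over functions and training a neural network (NN) to attain it (Nguyen et al., 2010; Belghazi et al., 2018). Sreekumar and Goldfeld (2022) proved that such neural estimators (NEs) converge at rate $n^{-1/2}$ when the network is shallow, and left deep networks open. A rate alone does not justify confidence intervals, which require the bias to be small compared with $n^{-1/2}$. This work determines how both the rate and the bias depend on depth.

### 1.1 Neural Estimation with Deep Networks

The divergences considered here have the form

$$\mathsf D(\mu,\nu)=\sup_g\mathsf J(g),\qquad \mathsf J(g):=\mathbb E_\mu[\psi\circ g]-\mathbb E_\nu[\zeta\circ g],\tag{1.1}$$

with maximizer $f=\log(\mathrm d\mu/\mathrm d\nu)$. Given independent samples $X^n\sim\mu^{\otimes n}$ and $Y^n\sim\nu^{\otimes n}$, the NE over a class $\mathcal G$ is

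$$\hat{\mathsf D}_{\mathcal G}:=\sup_{g\in\mathcal G}\hat{\mathsf J}(g),\qquad \hat{\mathsf J}(g):=\frac1n\sum_{i=1}^n\big[\psi(g(X_i))-\zeta(g(Y_i))\big].\tag{1.2}$$

An oracle who knew $f$ would report $\hat{\mathsf J}(f)$, which is unbiased and asymptotically Gaussian. When $f\in\mathcal G$, the NE exceeds this value because it also fits the noise. The question is how large the excess becomes as layers are added.

### 1.2 Contributions

We take $\mathcal G$ to consist of the bounded networks with $L$ hidden layers and bounded path norm. Widths and biases are unrestricted, and each neuron has its own 1-Lipschitz activation, chosen during training. This covers fixed activations as well as learned ones, as in Kolmogorov–Arnold networks (Liu et al., 2024).

The main result (Theorem 4) is that, for $d\ge3$, densities bounded below, and $f$ strictly within the norm constraint,

$$c\,n^{-\frac12-C(2/d)^L}\le\mathbb E[\hat{\mathsf D}_{\mathcal G}]-\mathsf D(\mu,\nu)\le C\,n^{-\frac12-c(2/d)^L}.\tag{1.3}$$

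The constants depend on neither $L$ nor $n$. The NE is therefore efficient exactly when

$$L-\frac{\log\log n}{\log(d/2)}\longrightarrow-\infty .$$

Beyond this depth the bias is comparable to the standard error. It never grows to a larger order, so the NE keeps the parametric rate at every depth (Theorem 3).

Two technical results give (1.3). Theorem 1 shows that closing a bounded symmetric class under convex combinations and all 1-Lipschitz maps, any number of times, adds only $O(n^{-1/2})$ to its Rademacher complexity. Theorem 2 shows how much of this complexity lies in a small ball at each depth. Extra layers do not raise the order of the complexity, but they move it to functions of very small norm, where the curvature of $\mathsf J$ no longer suppresses it.

### 1.3 Related Work

The closest work is Sreekumar and Goldfeld (2022). Foss and Lamperski (2025) and Bach (2026) give further guarantees for estimators built on shallow networks. Efficient estimators based on kernels or nearest neighbors are known for smooth densities (Kandasamy et al., 2015; Berrett and Samworth, 2023).

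For deep networks with a fixed activation, Neyshabur et al. (2015) obtained complexity bounds with a factor $2^L$. Golowich et al. (2018) reduced it to $\sqrt L$; see also Barron and Klusowski (2019) and Sellke (2023). Golowich et al. also gave depth-free bounds at the slower rate $n^{-1/4}$, and handled a single learned Lipschitz map at the cost of a factor $\log^{3/2}n$. Ji and Liang (2018) asked whether the factor $\sqrt L$ can be removed for NN distances. Recursively defined classes like ours appear in E and Wojtowytsch (2020) and Nakhleh and Nowak (2026), with complexity bounds that grow with $L$. Zhang and Zhou (2024) study learned activations.

Our proofs use the triangular criterion of the linear algebra method (Babai and Frankl, 1992) and a dimension bound in the style of Ray-Chaudhuri and Wilson (1975). The local upper bound is related to the Gaussian chain rule of Maurer (2016) and the convex hull estimates of Bousquet et al. (2002). The lower bound uses the classical tensor factorization of the Walsh–Hadamard transform.

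### 1.4 Organization

Section 2 collects definitions. Section 3 states the complexity bounds, and Section 4 applies them to divergences. Section 5 discusses what remains open. All proofs are in the appendices.

## 2. Background and Definitions

### 2.1 Notation

Let $\mathcal X=[0,1]^d$ and $\beta:=d/2$. For $d\ge3$ we set $\beta^{-\infty}:=0$. For a probability measure $\gamma$, we write $\gamma g=\int g\,\mathrm d\gamma$ and $\|g\|_\gamma^2=\gamma g^2$. The empirical measure of $n$ samples from $\gamma$ is $\gamma_n$. Closures are taken in the sup-norm. A class is symmetric if it is closed under negation. The positive constants $c,C$ may change from line to line and **never depend on the depth or the sample size**.

### 2.2 Statistical Divergences

Assume that $\mu,\nu$ are probability measures on $\mathcal X$ with bounded $f=\log(\mathrm d\mu/\mathrm d\nu)$. We use the following instances of (1.1).

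| Divergence | $\mathsf D(\mu,\nu)$ | $\psi(z)$ | $\zeta(z)$ |
|---|---|---|---|
| Kullback–Leibler (KL) | $\mathbb E_\mu[f]$ | $z$ | $e^z-1$ |
| $\chi^2$ | $\mathbb E_\nu[(e^f-1)^2]$ | $2(e^z-1)$ | $e^{2z}-1$ |
| Squared Hellinger | $\mathbb E_\nu[(e^{f/2}-1)^2]$ | $1-e^{-z/2}$ | $e^{z/2}-1$ |

In each case $\mathsf J(f)=\mathsf D(\mu,\nu)$, $\psi'>0$ and $\zeta'(z)=e^z\psi'(z)$. Hence $\mathsf J(f)-\mathsf J(g)=\mathbb E_\nu\int_f^g(e^z-e^f)\psi'(z)\,\mathrm dz$. If $\|f\|_\infty,\|g\|_\infty\le M$, this gives

$$c_M\|g-f\|_\nu^2\le\mathsf J(f)-\mathsf J(g)\le C_M\|g-f\|_\nu^2.\tag{2.1}$$

### 2.3 Stochastic Processes

Let $\sigma_i$ be independent uniform signs. The Rademacher complexity at points $x_1,\dots,x_n$ is

$$\mathcal R_n(\mathcal F):=\mathbb E_\sigma\sup_{F\in\mathcal F}\frac1n\sum_{i=1}^n\sigma_iF(x_i).$$

We use three standard facts (Ledoux and Talagrand, 1991).

- **Symmetrization.** $\mathbb E\sup_{\mathcal F}(\gamma_n-\gamma)F\le2\,\mathbb E\mathcal R_n(\mathcal F)$. If $\mathcal F$ is symmetric and bounded by $b$, the left side is at least $\frac12\mathbb E\mathcal R_n(\mathcal F)-b/(2\sqrt n)$.
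- **Contraction.** If each $\varphi_i$ is $\Lambda$-Lipschitz and $T\subset\mathbb R^n$ is bounded, then $\mathbb E\sup_T\sum_i\sigma_i\varphi_i(t_i)\le\Lambda\,\mathbb E\sup_T\sum_i\sigma_it_i$.
- **Sudakov–Fernique.** If centered Gaussian processes satisfy $\mathbb E(Z_s-Z_t)^2\le\mathbb E(Z'_s-Z'_t)^2$ for all $s,t$, then $\mathbb E\sup Z\le\mathbb E\sup Z'$.

We also use the Efron–Stein inequality: a function of $2n$ independent variables with differences bounded by $C/n$ has variance $O(1/n)$.

### 2.4 Function Classes

**Definition 1 (Deep hull).** For a class $\mathcal H$ of real functions, set $\mathcal H_0=\mathcal H$ and

$$\mathcal H_{L+1}:=\mathrm{conv}\{\phi\circ u:\ u\in\mathcal H_L,\ \phi:\mathbb R\to\mathbb R\text{ is 1-Lipschitz}\},\qquad\mathcal H_\infty:=\bigcup_L\mathcal H_L .$$

**Definition 2 (NN class).** Let $\mathcal G_L(a):=\mathcal H_L$ for $\mathcal H=\{x\mapsto w\cdot x+b:\|w\|_1\le a,\ b\in\mathbb R\}$ on $\mathcal X$. Set

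$$\mathcal N_L(M):=\{g\in\mathcal G_L(M):\|g\|_\infty\le M\}.$$

The classes $\mathcal G_L(a)$ are convex, symmetric, increasing in $L$, and invariant under adding constants. Rescaling the activations gives

$$t\,\mathcal G_L(a)\subset\mathcal G_L(|t|a),\qquad\mathcal G_L(a)+\mathcal G_L(a')\subset\mathcal G_L(a+a').\tag{2.2}$$

Their members are $a$-Lipschitz in the $\ell^\infty$ metric, so all suprema below are measurable.

For $1\le L<\infty$, $\mathcal G_L(a)$ is the set of networks $W_{L+1}\phi_L(W_L\cdots\phi_1(W_1x))$ whose path norm $|W_{L+1}|\cdots|W_1|\mathbf 1$ is at most $a$. Here $|W|$ is the entrywise absolute value. Each coordinate of $\phi_l$ applies its own 1-Lipschitz map, which absorbs the bias.

### 2.5 Efficiency

An estimator $\hat{\mathsf D}$ is *efficient* if $\sqrt n(\hat{\mathsf D}-\hat{\mathsf J}(f))\to0$ in probability. This is asymptotic linearity with the influence functions of the nonparametric two-sample model. It implies

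$$\sqrt n\big(\hat{\mathsf D}-\mathsf D(\mu,\nu)\big)\Rightarrow N(0,\mathsf V),\qquad\mathsf V:=\mathrm{Var}_\mu(\psi\circ f)+\mathrm{Var}_\nu(\zeta\circ f).\tag{2.3}$$

## 3. Preliminary Technical Results

### 3.1 Global Complexity

**Theorem 1 (Complexity of the deep hull).** *Let $\mathcal H$ be a nonempty symmetric class of functions bounded by $B$ on an arbitrary set. For all points $x_1,\dots,x_n$,*

$$\mathcal R_n\big(\{g\in\mathcal H_\infty:\|g\|_\infty\le2B\}\big)\le\mathcal R_n(\mathcal H)+\frac{12B}{\sqrt n}.$$

Every member of $\mathcal H_\infty$ has oscillation at most $2B$, so the sup-norm condition only restricts the additive constant.

The proof (Appendix A.1) does not remove layers one at a time. It charges a penalty for each activation and considers the network that best fits the signs after penalties. A counting lemma shows that, for most signs, this network is a member of $\mathcal H$.

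The linear functions with $\|w\|_1\le a$ have complexity at most $a\sqrt{2\log(2d)/n}$. Applying symmetrization to the functions $g-g(0)$ therefore gives, for every $\gamma$ on $\mathcal X$,

$$\mathbb E\sup_{g\in\mathcal G_\infty(a)}|(\gamma_n-\gamma)g|\le\frac{2a\big(\sqrt{2\log(2d)}+12\big)}{\sqrt n}.\tag{3.1}$$

**Remark 1 (NN distances).** For any $\mathcal G\subset\mathcal G_\infty(a)$, the plug-in estimator of $\sup_{g\in\mathcal G}(\mu-\nu)g$ has expected error at most twice the right side of (3.1).

### 3.2 Local Complexity

**Theorem 2 (Complexity of small balls).** *Let $d\ge3$. There are $c\in(0,1)$ and $C$, depending only on $d$, such that the following hold.*

*(i) For $0\le L\le\infty$, $0<r\le1$, and any $n$ points of $\mathcal X$ with empirical measure $\gamma_n$,*

$$\mathcal R_n\big(\{g\in\mathcal G_L(1):\|g\|_{\gamma_n}\le r\}\big)\le C\,n^{-1/2}\,r^{c\beta^{-L}}.$$

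*(ii) Let $3\le L\le\infty$, $n\ge2^d$ and $r=c\,n^{-1/2-C\beta^{-L}}$. If the points are drawn independently from a measure with Lebesgue density at least $\lambda>0$ on $\mathcal X$, then*

$$\mathbb E\,\mathcal R_n\big(\{g\in\mathcal G_L(1):\|g\|_\infty\le r\}\big)\ge c_{d,\lambda}\,r.$$

The proofs are in Appendices A.2 and A.3. The factor $\beta$ has the same origin in both parts. A random pattern on a grid with $N^d$ cells can carry complexity of order $n^{-1/2}$ at amplitude $N^{-d/2}$. At that amplitude, a Lipschitz function can oscillate at frequency $N^{d/2}$. Thus one layer can move the complexity from frequency $N$ to about $N^\beta$, and no further.

## 4. Neural Estimation of $\mathsf f$-Divergences

In this section, $\mathsf D=\mathsf D(\mu,\nu)$ is any of the three divergences of Section 2.2, and $M>0$.

### 4.1 The Parametric Rate at Every Depth

**Theorem 3 (Effective error).** *Let $d\ge1$ and $\|f\|_\infty\le M$. For every nonempty $\mathcal G\subset\mathcal N_\infty(M)$,*

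$$\mathbb E\big|\hat{\mathsf D}_{\mathcal G}-\mathsf D\big|\le C_M\Big(\inf_{g\in\mathcal G}\|g-f\|_\nu^2+\sqrt{\log(2d)/n}\Big).$$

*Over pairs with $f\in\overline{\mathcal N_\infty(M)}$, the minimax absolute-error risk is at least $c_Mn^{-1/2}$. Thus the NE over $\mathcal N_\infty(M)$ is minimax rate-optimal for each fixed $d$.*

The upper bound combines (2.1) and (3.1); see Appendix A.4.

### 4.2 The Depth Threshold for Efficiency

Write $\hat{\mathsf D}_L$ for the NE over $\mathcal N_L(M)$, and set

$$R_{n,L}:=\hat{\mathsf D}_L-\hat{\mathsf J}(f).$$

The expectation of $R_{n,L}$ is the bias of the NE.

**Theorem 4 (Sharp depth threshold).** *Let $d\ge3$ and $f\in\overline{\mathcal G_{L_0}(M_0)}$, where $L_0<\infty$ and $M_0<M$.*

*(i) For all $n$ and $L_0\le L\le\infty$, we have $R_{n,L}\ge0$ and*

$$\mathbb ER_{n,L}\le C\,n^{-1/2-c(2/d)^L}.$$

*Suppose also that $\nu$ has Lebesgue density at least $\lambda>0$ on $\mathcal X$.*

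*(ii) For all $n\ge n_0$ and $\max(L_0,3)\le L\le\infty$,*

$$\mathbb ER_{n,L}\ge c\,n^{-1/2-C(2/d)^L}.$$

*(iii) For any depths $L_0\le L_n\le\infty$, the following are equivalent:*

- *(a) $\hat{\mathsf D}_{L_n}$ is efficient;*
- *(b) $\sqrt n(\hat{\mathsf D}_{L_n}-\mathsf D)\Rightarrow N(0,\mathsf V)$;*
- *(c) $(d/2)^{L_n}=o(\log n)$.*

*The constants in (i) depend only on $d,M$. Those in (ii), including $n_0$, depend only on $d,M,M_0,\lambda$.*

The proof (Appendix A.5) uses (2.1) to localize the supremum near $f$ and then applies Theorem 2.

**Remark 2 (Feasible distributions).** The assumption holds with $L_0=1$ on the class of Barron (1993). Suppose $f$ has a Fourier measure $F$ with $\int\|\omega\|_1|F|(\mathrm d\omega)\le M_0$. Then $f$ is, up to a constant, a mixture of Lipschitz ridge functions, and lies in $\overline{\mathcal G_1(M_0)}$. The assumption also allows nonsmooth compositional log-ratios. Finally, it holds for $\mu=\nu$, so the bias is not caused by a complicated target.

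**Remark 3 (Fixed architectures).** Under (c), and without the density bound, the NE over any $\mathcal G^{(n)}\subset\mathcal N_{L_n}(M)$ is efficient if some $g_n\in\mathcal G^{(n)}$ has $\|g_n-f\|_\nu=o(n^{-1/4})$. Indeed, its difference from $\hat{\mathsf J}(f)$ lies between $\hat{\mathsf J}(g_n)-\hat{\mathsf J}(f)$ and $R_{n,L_n}$. The former has mean $O(\|g_n-f\|_\nu^2)$ and variance $O(\|g_n-f\|_\nu^2/n)$. In particular, the shallow ReLU estimator of KL divergence in Sreekumar and Goldfeld (2022), with known norm bound and $k$ neurons, is efficient once $k/\sqrt n\to\infty$.

## 5. Concluding Remarks

Under a path-norm constraint, depth does not change the convergence rate of a neural estimator. It does determine whether the estimator is efficient, and the transition occurs at depth $\log\log n/\log(d/2)$.

The upper bounds cover every choice of activations. The lower bound uses non-monotone ones, and we do not know whether ReLU networks remain efficient at all depths. The threshold for $d=2$ is also not determined here. All results concern the global maximum in (1.2), so optimization error remains a separate question.

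## Appendix A. Proofs

### A.1 Proof of Theorem 1

We first work with $2m$ points and balanced signs

$$\mathcal B:=\Big\{\varepsilon\in\{\pm1\}^{2m}:\sum_i\varepsilon_i=0\Big\}.$$

By the reflection principle, exactly $\binom{2m}{m-\kappa}$ of the associated walks started at $\kappa$ visit zero. The next lemma, proved in Appendix B, says that choosing the order of the steps by optimization cannot increase this count.

**Lemma 1 (Reflection principle under selection).** *Let $0\le\kappa\le m$ be an integer and let $\pi_1,\dots,\pi_N$ be permutations of $\{1,\dots,2m\}$. Set*

$$T_k^j(\varepsilon):=\kappa+\sum_{i\le k}\varepsilon_{\pi_j(i)},\qquad0\le k\le2m.$$

*Let $W_j(\varepsilon)$ be a coordinatewise nondecreasing function of $(|T^j_k(\varepsilon)|)_k$, and let $j^*(\varepsilon)$ be the least index maximizing $W_j(\varepsilon)$. Then the walk $T^{j^*(\varepsilon)}(\varepsilon)$ visits zero for at most $\binom{2m}{m-\kappa}$ vectors $\varepsilon\in\mathcal B$.*

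Identify functions with their vectors of values, and write $\mathrm{osc}(u)=\max u-\min u$. We may assume $B>0$. For $\varepsilon$ uniform on $\mathcal B$, put

$$\Xi(\varepsilon):=\sup_{g\in\mathcal H_\infty}\langle\varepsilon,g\rangle-\sup_{h\in\mathcal H}\langle\varepsilon,h\rangle .$$

We show that, for every integer $\kappa\ge0$,

$$\mathbb P(\Xi>4B\kappa)\le\binom{2m}{m-\kappa}\Big/\binom{2m}{m},\tag{A.1}$$

where the right side is zero for $\kappa>m$.

**Step 1: A finite list.** Call $\phi$ *oriented* for $u$ if $\phi(\max u)\ge\phi(\min u)$. Each $\mathcal H_L$ is symmetric. Replacing $(\phi,u)$ by $(\phi(-\,\cdot),-u)$ when necessary, we may take all activations to be oriented.

For each $\varepsilon$ with $\Xi(\varepsilon)>4B\kappa$, choose a function in $\mathcal H_\infty$ that witnesses this inequality. List these functions and their subnetworks as $u_1,\dots,u_N$, so that each entry is of one of two types:

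- a *base* entry $u_j\in\mathcal H$;
- a *composite* entry $u_j=\sum_l\alpha_l\,\phi_l(u_{i_l})$, a convex combination with $i_l<j$ and oriented 1-Lipschitz $\phi_l$.

**Step 2: Penalties.** Let $\pi_j$ sort $u_j$ in decreasing order, with sorted values $y_1\ge\dots\ge y_{2m}$. For a 1-Lipschitz $\phi$ and $1\le k<2m$, put

$$\Delta_k=y_k-y_{k+1},\qquad\delta_k=\phi(y_k)-\phi(y_{k+1}),\qquad\ell(\phi,u_j):=\frac12\sum_k(\Delta_k-\delta_k).$$

Then $|\delta_k|\le\Delta_k$. If $\phi$ is oriented, the positive parts of the $\delta_k$ sum to at least as much as the negative parts. Therefore

$$\mathrm{osc}(\phi(u_j))\le\sum_k\max(\delta_k,0)\le\sum_k\frac{\Delta_k+\delta_k}2=\mathrm{osc}(u_j)-\ell(\phi,u_j).$$

Define $\omega_j=2B$ for base entries and $\omega_j=\sum_l\alpha_l\big(\omega_{i_l}-\ell(\phi_l,u_{i_l})\big)$ for composite ones. Induction and the convexity of $\mathrm{osc}$ give $\omega_j\ge\mathrm{osc}(u_j)\ge0$.

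**Step 3: The penalized maximum.** With the gaps $\Delta_k$ of $u_j$, define

$$S_j:=\langle\varepsilon,u_j\rangle+2\kappa\omega_j,\qquad W_j:=\sum_k\Delta_k|T^j_k(\varepsilon)|+2\kappa\omega_j-\kappa\,\mathrm{osc}(u_j).$$

Since $\varepsilon$ is balanced, summation by parts gives $\langle\varepsilon,\phi(u_j)\rangle=\sum_k\delta_k(T_k^j-\kappa)$. Hence

$$\langle\varepsilon,\phi(u_j)\rangle+2\kappa\big(\omega_j-\ell(\phi,u_j)\big)=\sum_k\delta_kT^j_k+2\kappa\omega_j-\kappa\,\mathrm{osc}(u_j)\le W_j.\tag{A.2}$$

Taking $\phi$ to be the identity shows that $S_j\le W_j$, with equality if the walk $T^j$ is nonnegative. Averaging (A.2) shows that $S_j\le\max_{i<j}W_i$ for every composite entry.

Suppose the walk for $j^*=j^*(\varepsilon)$ avoids zero. Then it is positive, so $S_{j^*}=W_{j^*}>W_i$ for all $i<j^*$. Thus $j^*$ is a base entry, and for every $j$,

$$\langle\varepsilon,u_j\rangle\le S_j\le W_j\le S_{j^*}\le\sup_{h\in\mathcal H}\langle\varepsilon,h\rangle+4B\kappa .$$

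Such an $\varepsilon$ has no witness in the list, so $\Xi(\varepsilon)\le4B\kappa$. Lemma 1 now gives (A.1) for $\kappa\le m$. For $\kappa>m$, no walk can visit zero.

Summing (A.1) over $\kappa$ and using $\binom{2m}m\ge4^m/(2\sqrt m)$, we obtain

$$\mathbb E\,\Xi\le2B\Big(1+4^m\Big/\binom{2m}m\Big)\le2B+4B\sqrt m .$$

**Step 4: Independent signs.** Given independent signs $\sigma_1,\dots,\sigma_{2m}$, flip $|\sum_i\sigma_i|/2$ uniformly chosen majority signs. The result $\varepsilon$ is uniform on $\mathcal B$, and $\mathbb E\|\sigma-\varepsilon\|_1\le\sqrt{2m}$. Replacing $\varepsilon$ by $\sigma$ in the two suprema costs at most $(2B+B)\sqrt{2m}$.

If $n$ is odd, repeat one point, so that $2m=n+1$. By Jensen's inequality this does not decrease the expected supremum over the hull. It increases the one over $\mathcal H$ by at most $B$. In all cases, $n$ times the difference of the two complexities is at most

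$$B\big((3+2\sqrt2)\sqrt{n+1}+3\big)\le12B\sqrt n.\qquad\blacksquare$$

### A.2 Proof of Theorem 2(i)

Let $Z(g)=n^{-1/2}\sum_i\xi_ig(x_i)$, with independent standard Gaussians $\xi_i$. By Jensen's inequality, $\sqrt n\,\mathcal R_n(\mathcal F)\le\sqrt{\pi/2}\;\mathbb E\sup_{\mathcal F}Z$.

Partition $\mathcal X$ into $N^d$ cubes of side $1/N$. Let $P_N$ be the orthogonal projection in $L^2(\gamma_n)$ onto functions constant on these cubes, and let $Q_N=I-P_N$. Then $\|Q_Ng\|_{\gamma_n}\le1/N$ for all $g\in\mathcal G_\infty(1)$. Set

$$a_j(N):=\mathbb E\sup_{g\in\mathcal G_j(1)}Z(Q_Ng).$$

In particular, $a_0(N)\le d/N$.

**Step 1: One layer.** We claim that, for all integers $j,N,N'\ge1$,

$$a_j(N)\le\sqrt{1+2^{-j}}\;a_{j-1}(N')+C2^{j/2}\Big(N^{-1/2}+\frac{(N')^\beta\sqrt{\log(2N)}}{N}\Big).\tag{A.3}$$

By linearity it suffices to consider $g=\phi\circ u$ with $u\in\mathcal G_{j-1}(1)$. After translations we may assume that $0\le u\le1$, that $\phi$ is defined on $[0,1]$, and that $\phi(0)=0$. Associate with $(\phi,u)$ the pair $\tau=(\phi,P_{N'}u)$, and define

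$$\rho(\tau,\tilde\tau):=\min\big\{2/N,\ \|\phi-\tilde\phi\|_\infty+\|P_{N'}(u-\tilde u)\|_\infty\big\}.$$

Since $Q_N$ is a contraction and its values here have norm at most $1/N$,

$$\|Q_N(\phi\circ u-\tilde\phi\circ\tilde u)\|_{\gamma_n}\le\|Q_{N'}(u-\tilde u)\|_{\gamma_n}+\rho(\tau,\tilde\tau).\tag{A.4}$$

The first component of $\tau$ is a univariate Lipschitz function. The second has at most $(N')^d$ coordinates, all in $[0,1]$. So for $s\le2$ there is an $s$-net of log-cardinality at most $C\big(s^{-1}+(N')^d\log(4/s)\big)$.

Let $p_i(\tau)$ be a nearest point in such a net of radius $s_i=2^{1-i}/N$. Using new independent standard Gaussians, put

$$Z'_\tau:=3\sum_{i\ge0}s_i\,\xi_{i,p_i(\tau)}.$$

If $2s_i<\rho(\tau,\tilde\tau)\le4s_i$, then $p_i(\tau)\ne p_i(\tilde\tau)$. Hence $\mathbb E(Z'_\tau-Z'_{\tilde\tau})^2\ge\rho(\tau,\tilde\tau)^2$ for all pairs. Bounding the Gaussian maximum at each level gives

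$$\mathbb E\sup_\tau Z'_\tau\le C\big(N^{-1/2}+(N')^\beta N^{-1}\sqrt{\log(2N)}\big).$$

Now square (A.4) and use $(a+b)^2\le(1+2^{-j})a^2+(1+2^j)b^2$. The increments of $Z(Q_N(\phi\circ u))$ are then dominated by those of

$$\sqrt{1+2^{-j}}\,Z(Q_{N'}u)+\sqrt{1+2^j}\,Z'_\tau .$$

The Sudakov–Fernique inequality proves (A.3).

**Step 2: Iteration.** Let $L<\infty$ and $t\ge0$. Define

$$y_0=t,\qquad y_j=\beta y_{j-1}+t+dj,\qquad N_j=\lceil e^{y_j}\rceil .$$

Since $\beta\ge3/2$, we have $t+dj\le y_j\le C(1+t)\beta^j$ and $N_{j-1}^\beta/N_j\le Ce^{-t-dj}$. The product of the factors $\sqrt{1+2^{-j}}$ is at most $2$. Iterating (A.3) therefore gives

$$a_L(N_L)\le Ce^{-t}+C\sum_{j\ge1}2^{j/2}\Big(e^{-(t+dj)/2}+\sqrt{1+t}\,\beta^{j/2}e^{-t-dj}\Big)\le Ce^{-t/2}.$$

The projection $P_{N_L}$ has rank at most $N_L^d$. Its contribution on the ball of radius $r$ is at most $rN_L^\beta$. So, for some $K=K(d)\ge1$,

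$$\mathbb E\sup\{Z(g):g\in\mathcal G_L(1),\ \|g\|_{\gamma_n}\le r\}\le Ce^{-t/2}+r\exp\big(K(1+t)\beta^L\big).$$

If $\log(1/r)\ge2K\beta^L$, choose $1+t=\log(1/r)/(2K\beta^L)$. The right side is then at most $Cr^{\beta^{-L}/(4K)}$.

Otherwise, and also when $L=\infty$, we have $r^{\beta^{-L}/(4K)}\ge e^{-1/2}$. The functions in the ball are bounded by $2$, so Theorem 1 gives the claim. $\blacksquare$

### A.3 Proof of Theorem 2(ii)

Let $m=\lfloor d^{-1}\log_2n\rfloor$. Take integers $0=m_0<m_1<\dots<m_q=m$, to be chosen in Step 4. Put $N_j=2^{m_j}$ and $K=N_q^d$, so that $2^{-d}n<K\le n$. We construct networks that approximately reproduce random signs on $K$ cubes.

**Step 1: Nested cubes.** The level-zero interval is $[0,1]$. Split each level-$(j-1)$ interval into $N_j/N_{j-1}$ equal parts, and shrink each part about its center by the factor $1-2^{-j-1}$. The resulting $N_j$ intervals have equal length, at least $1/(2N_j)$. They are separated by gaps of at least $2^{-j-2}/N_j$.

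Products of $d$ such intervals are the level-$j$ cubes. They have addresses $(z_1,\dots,z_j)$, where

$$z_l\in\Gamma_l:=\big(\{0,1\}^{m_l-m_{l-1}}\big)^d$$

records the part chosen in each coordinate at level $l$.

Any $\{0,1\}$-valued function that is constant on each level-$j$ interval has a $2^{j+2}N_j$-Lipschitz extension to $\mathbb R$. Summing one such function per coordinate gives, for each $k\in\Gamma_j$, a function $b_k$ that is integer-valued on the level-$j$ cubes and satisfies

$$b_k\in\mathcal G_1\big(d\,2^{j+2}N_j\big),\qquad(-1)^{b_k}=(-1)^{k\cdot z_j}\ \text{ on the cube }(z_1,\dots,z_j).\tag{A.5}$$

**Step 2: An approximate inverse transform.** Consider arrays indexed by $\Gamma=\Gamma_1\times\dots\times\Gamma_q$, a set of size $K$. Define

$$(H_jv)(\dots,z_j,\dots):=|\Gamma_j|^{-1/2}\sum_{k\in\Gamma_j}(-1)^{k\cdot z_j}\,v(\dots,k,\dots).$$

The $H_j$ are commuting orthogonal involutions.

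Let $\theta_j=2^{j+1}$. Let $\phi_j$ be the 1-Lipschitz triangle wave determined by

$$\phi_j(y)=y\ \text{ for }|y|\le\theta_j,\qquad\phi_j(y+2\theta_j)=-\phi_j(y).$$

For an array $s$ of independent uniform signs, set

$$y^j=H_{j+1}\cdots H_qs,\qquad v^0=y^0,\qquad v^j=H_j\,\phi_j(v^{j-1}),$$

where $\phi_j$ acts entrywise. Note that $y^j=H_jy^{j-1}$ and $y^q=s$.

Use the norm $\|v\|^2=\mathbb E\big[K^{-1}\sum_zv(z)^2\big]$. Each entry of $y^{j-1}$ is a normalized sum of independent signs, so its fourth moment is at most $3$. Also,

$$|\phi_j(y)-y|\le2\max(|y|-\theta_j,0)\le y^2/(2\theta_j).$$

It follows that

$$\|v^j-y^j\|=\|\phi_j(v^{j-1})-y^{j-1}\|\le\|v^{j-1}-y^{j-1}\|+1/\theta_j,$$

and so $\|v^q-s\|\le1/2$. Clipping the entries of $v^q$ to $[-1,1]$ does not increase this error. The clipped array $\bar v$ therefore satisfies

$$\mathbb E\sum_zs(z)\bar v(z)\ge K/2.\tag{A.6}$$

**Step 3: Realization by a network.** Fix $s$, and put

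$$A_j:=16d\sum_{l=1}^j4^lN_l/N_{l-1}^\beta .$$

We claim that, for every choice of $k_{j+1},\dots,k_q$, some function in $\mathcal G_{j+1}(A_j)$ equals

$$N_j^{-\beta}\,v^j(z_1,\dots,z_j,k_{j+1},\dots,k_q)$$

on each level-$j$ cube $(z_1,\dots,z_j)$.

For $j=0$, use a constant. For the induction step, let $\rho=N_{j-1}^{-\beta}$, and let $u_k\in\mathcal G_j(A_{j-1})$ be the function for the trailing indices $k,k_{j+1},\dots,k_q$. Consider

$$\frac1{|\Gamma_j|}\sum_{k\in\Gamma_j}\rho\,\phi_j\Big(\frac{u_k+2\theta_j\rho\,b_k}{\rho}\Big).\tag{A.7}$$

By (2.2) and (A.5), each numerator lies in $\mathcal G_j(A_j)$. The map $y\mapsto\rho\phi_j(y/\rho)$ is 1-Lipschitz, so (A.7) lies in $\mathcal G_{j+1}(A_j)$.

On a level-$j$ cube, the $k$th summand equals $\rho(-1)^{k\cdot z_j}\phi_j(v^{j-1}(\dots,k,\dots))$. Since $\rho|\Gamma_j|^{-1/2}=N_j^{-\beta}$, the claim follows.

Rescale the level-$q$ function and clip it with one more layer. This gives $g_s\in\mathcal G_{q+2}(r\sqrt K A_q)$ with $\|g_s\|_\infty\le r$ and $g_s=r\bar v(z)$ on each level-$q$ cube $z$.

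**Step 4: Choice of scales.** Put $t=m\beta^{2-L}$ and

$$m_j=\min\{m,\ \lceil t\beta^j\rceil+8j\},\qquad j\ge1.$$

Let $q$ be the first index with $m_q=m$. Then $q$ is finite and $q\le L-2$. We have $m_1\le t\beta+9$, and for $2\le j\le q$,

$$m_j-\beta m_{j-1}\le1+8j-8\beta(j-1)\le13-4j .$$

Thus $A_q\le C2^{t\beta}\le Cn^{\beta^{3-L}}$. For suitable constants in $r=cn^{-1/2-C\beta^{-L}}$, we get $r\sqrt KA_q\le1$. Hence $g_s\in\mathcal G_L(1)$.

**Step 5: Correlation with the signs.** Write the sampling law as a mixture that gives weight $\lambda$ to the uniform law on $\mathcal X$. Call the samples drawn from this component *marked*. Let $\Sigma_z$ be the sum of the signs $\sigma_i$ of the marked samples in the level-$q$ cube $z$. Put $s(z)=\mathrm{sign}(\Sigma_z)$, breaking ties with independent fair coins.

The array $s$ is uniform. It is independent of the collection formed by the sample points, the marks, the values $|\Sigma_z|$ and the unused signs. The unused signs therefore contribute zero in expectation, and

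$$\mathbb E\,\frac1n\sum_i\sigma_ig_s(X_i)=\frac rn\sum_z\mathbb E|\Sigma_z|\;\mathbb E[s(z)\bar v(z)].$$

A sample is marked and falls in a given cube with a probability $p$ that does not depend on the cube. We have $p\le1/8$ and $\lambda2^{-d}\le np\le2^d$. So the values $\mathbb E|\Sigma_z|$ are all equal, and they are at least $np(1-p)^{n-1}\ge c_{d,\lambda}$. Now (A.6) and $K>2^{-d}n$ give the result. $\blacksquare$

### A.4 Proof of Theorem 3

For $g\in\mathcal N_\infty(M)$, both $\psi\circ g$ and $\zeta\circ g$ lie in $\mathcal G_\infty(C_M)$. By (3.1),

$$\mathbb E\sup_{g\in\mathcal N_\infty(M)}|\hat{\mathsf J}(g)-\mathsf J(g)|\le C_M\sqrt{\log(2d)/n}.\tag{A.8}$$

Adding the approximation error from (2.1) proves the upper bound.

For the lower bound, let $\nu$ be uniform on $\{0,e_1\}$, and let $\mu_\tau$ give these points masses $(1-\tau)/2$ and $(1+\tau)/2$. For small $\tau$, the log-ratio extends to an affine member of $\mathcal N_0(M)$. Each divergence is a smooth function of $\tau\in(0,1)$ with positive derivative.

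Fix a small $\tau_0=\tau_0(M)>0$ and compare it with $\tau_0+cn^{-1/2}$. For small $c$, the two sample laws are within total variation $1/2$, while the divergences differ by at least $c_Mn^{-1/2}$. Le Cam's two-point bound finishes the proof. $\blacksquare$

### A.5 Proof of Theorem 4

The oscillation of $f$ is at most $M_0$, and $\mathbb E_\nu e^f=1$. Hence $\|f\|_\infty\le M_0$ and $f\in\overline{\mathcal N_L(M)}$. Suprema over $\mathcal N_L(M)$ may be taken over its closure, so $R_{n,L}\ge0$. Moreover,

$$R_{n,L}=\sup_g\big[U(g)-(\mathsf J(f)-\mathsf J(g))\big],\tag{A.9}$$

where

$$U(g):=(\mu_n-\mu)(\psi\circ g-\psi\circ f)-(\nu_n-\nu)(\zeta\circ g-\zeta\circ f).$$

**Part (i).** Let $U^*=\sup_gU(g)\ge0$. By (A.8) and Efron–Stein, $\mathbb E(U^*)^2\le C/n$. Put $r=n^{-1/8}$. From (2.1) and (A.9),

$$R_{n,L}\le\sup_{\|g-f\|_\nu\le r}U(g)+\max(U^*-cr^2,0).$$

The last term is at most $(U^*)^2/(4cr^2)$, so its expectation is at most $Cn^{-3/4}$.

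For the first term, let $\mathcal V$ be the set of functions $(g-f)/(2M)$ with $g\in\overline{\mathcal N_L(M)}$ and $\|g-f\|_\nu\le r$. Its members lie in $\overline{\mathcal G_L(1)}$ and are bounded by $1$. Their squares lie in $\overline{\mathcal G_\infty(2)}$.

For $\gamma\in\{\mu,\nu\}$, put $\hat r=\sup_{v\in\mathcal V}\|v\|_{\gamma_n}\le1$. Since $\mu\le e^M\nu$, (3.1) gives

$$\mathbb E\hat r^2\le Cr^2+Cn^{-1/2}\le Cr^2.$$

Theorem 2(i) extends to the closure by continuity. With Jensen's inequality it yields $\mathbb E\mathcal R_n(\mathcal V)\le Cn^{-1/2}r^{c\beta^{-L}}$ for both samples. By symmetrization and contraction, the first term has expectation at most $Cn^{-1/2}r^{c\beta^{-L}}$. This proves (i).

**Part (ii).** We have $\mu\ge e^{-M}\nu$, so Theorem 2(ii) applies to $X^n$. Let $r<n^{-1/2}$ be the radius given there. Put

$$\mathcal S=\{v\in\mathcal G_L(1):\|v\|_\infty\le r\},\qquad\delta=M-M_0 .$$

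By (2.2), $f+\delta v\in\overline{\mathcal N_L(M)}$ for every $v\in\mathcal S$. Restrict (A.9) to these functions.

By (2.1), the deterministic term is at most $Cr^2$. The part of $U$ that involves $Y^n$ is centered and independent of $X^n$, so Jensen's inequality lets us drop it. Taylor's formula gives $\psi(f+\delta v)-\psi(f)=\delta\psi'(f)v+O(r^2)$ uniformly. Therefore

$$\mathbb ER_{n,L}\ge\delta\,\mathbb E\sup_{v\in\mathcal S}(\mu_n-\mu)\big(\psi'(f)v\big)-Cr^2 .$$

The class $\mathcal S$ is symmetric, and $\psi'(f)$ is bounded above and away from zero. Apply the lower symmetrization bound, and then contraction with $\varphi_i(t)=t/\psi'(f(X_i))$. This gives

$$\mathbb ER_{n,L}\ge c\,\mathbb E\mathcal R_n(\mathcal S)-Crn^{-1/2}-Cr^2\ge r\,(c-Cn^{-1/2}),$$

which proves (ii) for $n\ge n_0$.

**Part (iii).** If (c) holds, then $n^{-c\beta^{-L_n}}\to0$, and (i) gives (a). The central limit theorem shows that (a) implies (b).

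Assume (b). By (i) and Efron–Stein, $\sqrt n(\hat{\mathsf D}_{L_n}-\mathsf D)$ is bounded in $L^2$, and hence uniformly integrable. Its mean $\sqrt n\,\mathbb ER_{n,L_n}$ therefore tends to zero.

If (c) failed, $\beta^{-L_n}\log n$ would be bounded along a subsequence. On that subsequence $L_n\to\infty$, and (ii) would bound $\sqrt n\,\mathbb ER_{n,L_n}$ away from zero. This contradiction proves (c). $\blacksquare$

## Appendix B. Proof of Lemma 1

Call $\varepsilon\in\mathcal B$ *bad* if its selected walk visits zero. We attach to each bad vector a polynomial of degree at most $m-\kappa$, and show that these polynomials are linearly independent on $\mathcal B$.

**The polynomial.** Fix a bad $\varepsilon$ and let $j=j^*(\varepsilon)$. Write $t_k=T_k^j(\varepsilon)$, and choose $\tau$ with $t_\tau=0$. For a variable $\varepsilon'\in\mathcal B$, write $T_k=T^j_k(\varepsilon')$. This is an affine function of $\varepsilon'$.

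Direct every edge of the path $0,1,\dots,2m$ toward $\tau$. Call a directed edge $k\to k'$ *ascending* if $|t_{k'}|=|t_k|+1$. Since $t_0=t_{2m}=\kappa$, the number of ascending edges is

$$\frac{\tau-\kappa}2+\frac{2m-\tau-\kappa}2=m-\kappa .$$

To each ascending edge attach the affine factor

$$\begin{cases}T_k+|t_k|\,(T_{k'}-T_k),&t_k\ne0,\\ T_{k'}+t_{k'},&t_k=0.\end{cases}$$

Let $p_\varepsilon(\varepsilon')$ be the product of these factors. At $\varepsilon'=\varepsilon$ they equal $2t_k$ and $2t_{k'}$, respectively. Hence $p_\varepsilon(\varepsilon)\ne0$.

**Its support.** Suppose $p_\varepsilon(\varepsilon')\ne0$. We claim that

$$|T_k|\ge|t_k|\quad\text{for all }k.\tag{B.1}$$

This holds at both endpoints. Suppose it holds at $k$ and fails at $k'$, for a directed edge $k\to k'$. The two walks have the same parity at each time, so

$$|t_{k'}|-2\ge|T_{k'}|\ge|T_k|-1\ge|t_k|-1\ge|t_{k'}|-2 .$$

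Equality holds throughout. Thus the edge is ascending, $|T_k|=|t_k|\ge1$, and $T_{k'}-T_k=-\mathrm{sign}(T_k)$. The factor of this edge then vanishes, a contradiction. This proves (B.1).

If equality holds in (B.1) for all $k$, then $T=t$, by another induction along the directed edges. From a common nonzero value, the next absolute value determines the step. From zero, the factor $T_{k'}+t_{k'}$ excludes the opposite step. So for $\varepsilon'\ne\varepsilon$, some inequality in (B.1) is strict.

**Independence.** Order the following triples lexicographically:

$$\mathsf k(\varepsilon):=\Big(\max_iW_i(\varepsilon),\ -j^*(\varepsilon),\ \sum_k\big|T_k^{j^*(\varepsilon)}(\varepsilon)\big|\Big).$$

Let $\varepsilon'\ne\varepsilon$ and $p_\varepsilon(\varepsilon')\ne0$. By (B.1), $W_j(\varepsilon')\ge W_j(\varepsilon)$, so the first coordinate does not decrease. If it is unchanged, then $j$ is a maximizer at $\varepsilon'$, so $j^*(\varepsilon')\le j$. If also $j^*(\varepsilon')=j$, the third coordinate increases strictly. In every case $\mathsf k(\varepsilon')>\mathsf k(\varepsilon)$.

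Take a nontrivial linear combination of the $p_\varepsilon$. Evaluate it at a vector whose triple is minimal among those with nonzero coefficient. Only that vector's own term survives, and it is nonzero. The polynomials are therefore linearly independent on $\mathcal B$.

**Dimension.** For $I\subset\{1,\dots,2m\}$, put $y_I=\prod_{i\in I}(1+\varepsilon'_i)/2$. Polynomials of degree at most $m-\kappa$ on $\mathcal B$ are spanned by the $y_I$ with $|I|\le m-\kappa$. On $\mathcal B$ we have

$$(m-|I|)\,y_I=\sum_{i\notin I}y_{I\cup\{i\}}.$$

So the $y_I$ with $|I|=m-\kappa$ already span this space. Its dimension, and hence the number of bad vectors, is at most $\binom{2m}{m-\kappa}$. $\blacksquare$
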